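\documentclass{article}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\g}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\dr}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
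\newcommand{\eps}{\varepsilon}
\newcommand{\geu}{g_{\mathrm{eucl}}}
\newcommand{\vPhi}{\vec{\Phi}}
\newcommand{\vPsi}{\vec{\Psi}}
\newcommand{\vII}{\vec{\mathrm{I\!I}}}

\title{Harmonic coordinates for weak immersions by the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Martino--Rivière: in even dimension $n$, a weak immersion of $\R^n$ into $\R^d$ whose second fundamental form is small in the scale-invariant $W^{\frac n2-1,2}$ sense has global bi-Lipschitz harmonic coordinates, in which the metric is continuous and uniformly close to the Euclidean one. For $n\geq4$, the coordinates are limits of harmonic replacements of orthogonal projections of the immersion, and all the estimates are scalar. Neither Coulomb frames nor a continuity argument are needed. We include a direct proof for $n=2$. The constants do not depend on the codimension.
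\end{abstract}

\section{Introduction}

A bound on the second fundamental form of an immersion $\vPhi$ says nothing about the way in which $\vPhi$ is parametrized. Before such a bound can be used in an elliptic equation, one has to find coordinates in which the induced metric $g_{\vPhi}\coloneqq\vPhi^*\geu$ is under control. For surfaces with second fundamental form in $L^2$, bi-Lipschitz parametrizations were found by Toro \cite{toro}. Müller--Šverák \cite{MS} then showed that conformal parametrizations are bi-Lipschitz and make the metric continuous, and Hélein \cite{helein} gave an approach based on moving frames.

In even dimension $n$, Martino--Rivière \cite{MR} replace conformal coordinates by harmonic ones, and the $L^2$ norm of the second fundamental form $\vII_{\vPhi}$ by the scale-invariant energy
\begin{align*}
\Er_n(\vPhi)\coloneqq\sum_{i=0}^{\frac n2-1}\int_{\R^n}\big|\g^i\vII_{\vPhi}\big|_{g_{\vPhi}}^{\frac{n}{i+1}}\ d\vol_{g_{\vPhi}}.
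\end{align*}
The derivatives may be taken with the normal connection or with the flat connection of $\R^d$; our proof applies to both conventions. The natural domain of $\Er_n$ is the following class.

\begin{defi}
A map $\vPhi\in W^{\frac n2+1,2}_{\loc}(\R^n;\R^d)$ belongs to the space $\I_{\frac n2-1,2}(\R^n;\R^d)$ of weak immersions if there is a constant $c_{\vPhi}>1$ such that $c_{\vPhi}^{-1}\geu\leq g_{\vPhi}\leq c_{\vPhi}\,\geu$ a.e.\ on $\R^n$.
\end{defi}

In \cite{MR} the definition is written for closed manifolds. On $\R^n$ we ask only for local Sobolev regularity, so that any convention on the integrability of the derivatives at infinity is covered. The purpose of this paper is to give a simple proof of the main result of \cite{MR}.

\begin{theorem}[{\cite[Theorem 1.2]{MR}}]\label{th:main}
For every even integer $n\geq2$, there are $\eps_*>0$ and $C_*>0$ depending only on $n$ with the following property. If $d>n$ and $\vPhi\in\I_{\frac n2-1,2}(\R^n;\R^d)$ satisfies $\Er_n(\vPhi)<\eps_*$, then there is a bi-Lipschitz homeomorphism $z\colon\R^n\to\R^n$ such that the components of $z^{-1}$ are weakly $g_{\vPhi}$-harmonic, the coefficients $(g_{\vPhi\circ z})_{ij}$ are continuous, and
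\begin{align*}
\left\|(g_{\vPhi\circ z})_{ij}-\delta_{ij}\right\|_{L^\infty(\R^n)}\leq C_*\,\Er_n(\vPhi)\qquad\text{for all }1\leq i,j\leq n.
\end{align*}
\end{theorem}

In \cite{MR} the constants are also allowed to depend on $d$. The theorem underlies the compactness theory of \cite{MR2} and the regularity theory of \cite{lan}. The only earlier proof known to us for $n\geq4$ is the original one. It adapts Uhlenbeck's gauge theorem \cite{uhlenbeck} to Lorentz spaces, turns the resulting coframe into coordinates by a Hodge system, runs a continuity argument in a space of metrics, lowers the regularity by approximation, and finally corrects the coordinates into harmonic ones. Under the weaker assumption that the Riemann tensor is small in $L^{n/2}$, together with Sobolev and volume bounds, the Ricci flow provides bi-Hölder charts \cite{LL}.

The difficulty is that $\eps_*$ and $C_*$ must not depend on $c_{\vPhi}$. Our starting point is that constants depending on $c_{\vPhi}$ do no harm as long as they multiply terms that tend to zero. For $n\geq4$ and a smooth immersion, the argument has three steps.
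\begin{enumerate}
\item Since $\vII\in L^n$ and $n>2$, the tangent plane is almost constant in average on a very large ball. We project $\vPhi$ on this plane and replace each component of the projection by the harmonic function $u$ with the same boundary values. Then $|du|$ is close to $1$ in average.
\item The functions $|du|$ and $|\g^2u|$ are subsolutions of scalar Schrödinger equations with potential $C|\vII|^2$. A single comparison lemma bounds the first in $L^\infty$ and the second in the Lorentz space $L^{(n,2)}$. Its leading constants come from the Michael--Simon inequality and do not involve $c_{\vPhi}$.
\item By the Bochner formula, $\lap|du|^2$ is then small in $L^{(\frac n2,1)}$, so $|du|^2$ has small oscillation. At large scales this shows that $|du|$ is uniformly close to $1$. At small scales it gives the continuity of the metric.
\end{enumerate}
For $n=2$ these steps are replaced by an estimate of the holonomy along the level curves of the Green function.

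Several ideas are borrowed. The role of the Sobolev inequality on submanifolds, and the observation that $\vII\in L^{(n,2)}$ places the curvature in $L^{(\frac n2,1)}$, come from \cite{MR}. Harmonic replacement combined with the Bochner formula is the method of Cheeger--Colding \cite{CC}; see also \cite{BKN} for harmonic coordinates at infinity. Removing a potential by dividing by a bounded positive (super)solution is a classical device, used for gradient estimates in \cite{carron,CMT}. Lemma \ref{lm:rearr} is a form of the truncation and rearrangement arguments of Maz'ya \cite{mazya} and Talenti \cite{talenti}, and the mollification in Lemma \ref{lm:approx} follows Schoen--Uhlenbeck \cite{SU}. The argument for $n=2$ is modelled on Topping's proof of Wente's inequality \cite{topping}.

Our proof uses the immersion in an essential way. We do not address the further results of \cite{MR} on abstract metrics, nor its estimates on the second derivatives of the metric.

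\subsubsection*{Organization of the paper.} Section \ref{sec:prelim} contains the Sobolev inequalities and the approximation by smooth immersions. In Section \ref{sec:balls}, we construct harmonic maps on large balls for the approximating immersions. In Section \ref{sec:limit}, we pass to the limit and prove Theorem \ref{th:main}.

\section{Analytic preliminaries}\label{sec:prelim}

\emph{Notations:}
\begin{enumerate}
\item A metric $g$ is $\Lambda$-elliptic if $\Lambda^{-1}\geu\leq g\leq\Lambda\,\geu$. Constants $C$ depend only on $n$, and constants $C_\Lambda$ only on $n$ and $\Lambda$.
\item All balls are Euclidean. We write $\B_R$ for the ball of radius $R$ centred at $0$, and $\theta B$ for the ball concentric with $B$ whose radius is multiplied by $\theta$.
\item Norms of tensors, integrals, averages, $\g$, $\di$ and $\lap=\di\g$ refer to the metric under consideration. The Euclidean derivative is denoted by $D$. Square matrices carry the operator norm.
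\end{enumerate}

\subsection{Classical tools}

Let $f^*$ be the decreasing rearrangement of $|f|$ and $f^{**}(s)\coloneqq\frac1s\int_0^sf^*$. The Lorentz quasi-norms are $\|f\|_{L^{(p,q)}}\coloneqq\|s^{1/p}f^*\|_{L^q(ds/s)}$. We use the inclusions $L^{(p,q)}\subset L^{(p,q')}$ for $q\leq q'$, the equality $L^{(p,p)}=L^p$, Hölder's inequality (the reciprocals of both exponents add), dominated convergence for $q<\infty$, and Hardy's inequality
\begin{align}\label{eq:hardy}
\|s^{1/p}f^{**}\|_{L^q(ds/s)}\leq\tfrac{p}{p-1}\,\|f\|_{L^{(p,q)}}\qquad(p>1,\ q\geq1).
\end{align}
See \cite{BS,grafakos}.

Let $g$ be $\Lambda$-elliptic on a ball $B$, let $1\leq h\leq2$ and $w\in W^{1,2}(B)$. The De Giorgi--Nash--Moser estimates \cite[Theorems 8.17 and 8.22]{GT} give $\alpha=\alpha(n,\Lambda)\in(0,1)$ such that
\begin{align}
\di(h^2\g w)\geq0\quad&\Longrightarrow\quad\sup_{\frac12B}w\leq C_\Lambda\Big(\fint_Bw_+^2\Big)^{\frac12},\label{eq:moser}\\
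\lap w=0\quad&\Longrightarrow\quad\osc_{\theta B}w\leq C_\Lambda\,\theta^\alpha\sup_B|w|\qquad(0<\theta\leq1).\label{eq:holder}
\end{align}

For a smooth immersion of an open set $\Omega\subset\R^n$ into $\R^d$, the Michael--Simon inequality \cite{MiSi,HS} implies
\begin{align}\label{eq:MS}
\forall f\in C_c^\infty(\Omega),\qquad\|f\|_{L^{\frac n{n-1}}}\leq C\int_\Omega\big(|df|+|\vII|\,|f|\big).
\end{align}
If $\|\vII\|_{L^n(\Omega)}$ is below a dimensional constant, the last term is absorbed by Hölder's inequality. When the metric is $\Lambda$-elliptic for some $\Lambda$, we obtain by density
\begin{align}\label{eq:S}
\forall f\in W^{1,1}_0(\Omega),\qquad\|f\|_{L^{\frac n{n-1}}}\leq C\,\|df\|_{L^1}.
\end{align}

\subsection{Consequences of the Sobolev inequality}

\begin{lemma}\label{lm:rearr}
Let $n\geq4$ and let $g$ be a $\Lambda$-elliptic metric on $\Omega$ satisfying \eqref{eq:S}.
\begin{enumerate}
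\item Suppose that $\Omega=\R^n$ and that $1\leq j\leq\frac n2-1$ is an integer. Every nonnegative $f\in W^{1,1}_{\loc}\cap L^{\frac nj}$ satisfies
\begin{align}\label{eq:SobLor}
\|f\|_{L^{(\frac nj,2)}}\leq C\,\|df\|_{L^{(\frac n{j+1},2)}}.
\end{align}
\item Suppose that $\Omega$ is a ball, $1\leq h\leq2$ and $F\in L^\infty(\Omega)$. The solution $f\in W^{1,2}_0(\Omega)$ of $-\di(h^2\g f)=F$ satisfies
\begin{align}\label{eq:potential}
\|f\|_{L^\infty}\leq C\,\|F\|_{L^{(\frac n2,1)}},\qquad\|f\|_{L^{(n,2)}}\leq C\,\|F\|_{L^{(\frac n3,2)}}.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, set $F\coloneqq|df|$ and $m\coloneqq1$; we may assume that the right-hand side of \eqref{eq:SobLor} is finite. In the second case, set $m\coloneqq2$; by the maximum principle, we may assume $F\geq0$ and $f\geq0$. Given $s>0$, let
\begin{align*}
\delta\coloneqq f^*(s)-f^*(2s),\qquad w\coloneqq\min\big\{(f-f^*(2s))_+,\,\delta\big\}.
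\end{align*}
The function $w$ equals $\delta$ on a set of volume at least $s$, and $\{w>0\}$ has volume at most $2s$. In particular $\int_{\{w>0\}}F\leq2sF^{**}(s)$. In the first case, \eqref{eq:S} gives
\begin{align*}
\delta\,s^{1-\frac1n}\leq C\int|dw|\leq C\,s\,F^{**}(s).
\end{align*}
In the second case, we use the $L^2$ Sobolev inequality, which follows from \eqref{eq:S} applied to $w^{\frac{2(n-1)}{n-2}}$, and we test the equation with $w$:
\begin{align*}
\delta^2s^{1-\frac2n}\leq C\int|dw|^2\leq C\int Fw\leq C\,\delta\,s\,F^{**}(s).
\end{align*}
In both cases $\delta\leq Cs^{m/n}F^{**}(s)$. Since $f^*$ tends to $0$ at infinity, summation yields
\begin{align}\label{eq:sum}
f^*(s)\leq C\sum_{l\geq0}(2^ls)^{\frac mn}F^{**}(2^ls).
\end{align}
For $m=2$, the sum is at most $C\int_0^\infty t^{2/n}F^{**}(t)\frac{dt}t$, and \eqref{eq:hardy} gives the $L^\infty$ bound. Next, multiplying \eqref{eq:sum} by $s^{j/n}$ and using Minkowski's inequality, we get
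\begin{align*}
\|f\|_{L^{(\frac nj,2)}}\leq C\sum_{l\geq0}2^{-\frac{lj}n}\,\big\|t^{\frac{j+m}n}F^{**}\big\|_{L^2(dt/t)}.
\end{align*}
By \eqref{eq:hardy}, this proves \eqref{eq:SobLor} when $m=1$. When $m=2$ and $j=1$, it proves the second bound in \eqref{eq:potential}, because $\frac n3>1$.
\end{proof}

\subsection{Approximation by smooth immersions}

We fix a constant $\eps_0\in(0,1]$ depending only on $n$, small enough that $\|\vII\|_{L^{(n,2)}}\leq\eps_0$ implies \eqref{eq:S} for smooth immersions. It will be decreased twice in Section \ref{sec:balls}, and $\eps_*$ is chosen afterwards.

\begin{defi}
A smooth immersion $\vPsi\colon\overline B\to\R^d$ of a closed ball is $\Lambda$-admissible if $g_{\vPsi}$ is $\Lambda$-elliptic, $\|\vII_{\vPsi}\|_{L^{(n,2)}(B)}\leq\eps_0$ and, in case $n\geq4$, $\|\g\vII_{\vPsi}\|_{L^{n/2}(B)}\leq1$.
\end{defi}

This property passes to smaller balls. From now on, $\vPhi$ is as in Theorem \ref{th:main}, and we set $\Lambda\coloneqq2c_{\vPhi}$.

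\begin{lemma}\label{lm:approx}
If $\eps_*$ is small enough, depending only on $n$, then
\begin{align}\label{eq:IILor}
\|\vII_{\vPhi}\|^2_{L^{(n,2)}(\R^n)}\leq C\,\Er_n(\vPhi).
\end{align}
Moreover, for all large integers $k$, there are $\Lambda$-admissible immersions $\vPhi_k\colon\overline{\B}_k\to\R^d$, with metrics $g_k$ and second fundamental forms $\vII_k$, such that $g_k\to g_{\vPhi}$ a.e.\ and, for every measurable $U\subset\B_k$,
\begin{align}\label{eq:approx}
\|\vII_k\|_{L^{(n,2)}(U,g_k)}\leq C\,\|\vII_{\vPhi}\|_{L^{(n,2)}(U,g_{\vPhi})}+2^{-k}.
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Mollification.} The Euclidean Sobolev embeddings give $D^{j+1}\vPhi\in L^{(n/j,2)}_{\loc}\subset L^{n/j}_{\loc}$ for $1\leq j\leq\frac n2$. Fix a ball $B$ and let $\vPhi^t$ be the standard mollification of $\vPhi$ at scale $t$. By the Poincaré inequality, the Euclidean average of $|D\vPhi-D\vPhi^t(x)|$ on the ball $B(x,t)$ is at most $C\|D^2\vPhi\|_{L^n(B(x,t))}$. This tends to $0$ uniformly for $x\in\overline B$. Hence $D\vPhi^t(x)$ is uniformly close to the compact set of matrices $M$ with $c_{\vPhi}^{-1}\leq M^TM\leq c_{\vPhi}$, and $g_{\vPhi^t}$ is $\Lambda$-elliptic on $\overline B$ for small $t$.

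The components of $\g^i\vII$ are sums of terms
\begin{align}\label{eq:structure}
Q(D\vPhi)\,D^{j_1+1}\vPhi\cdots D^{j_l+1}\vPhi,\qquad j_1,\dots,j_l\geq1,\quad j_1+\dots+j_l=i+1,
\end{align}
where $Q$ is smooth on the set of injective matrices. Since $D\vPhi^t\to D\vPhi$ boundedly a.e., we obtain as $t\to0$
\begin{align}\label{eq:conv}
|\vII_{\vPhi^t}|\to|\vII_{\vPhi}|\ \text{ in }L^{(n,2)}(B),\qquad|\g\vII_{\vPhi^t}|\to|\g\vII_{\vPhi}|\ \text{ in }L^{\frac n2}(B)\ \text{ if }n\geq4.
\end{align}

\emph{Step 2: Proof of \eqref{eq:IILor}.} For $n=2$ there is nothing to prove, so let $n\geq4$. By \eqref{eq:conv}, the inequality \eqref{eq:MS} passes to the limit. Since $\|\vII_{\vPhi}\|_{L^n}^n<\eps_*$, the metric $g_{\vPhi}$ satisfies \eqref{eq:S} on $\R^n$. For $1\leq j\leq\frac n2-1$, the function $f_j\coloneqq|\g^{j-1}\vII_{\vPhi}|$ lies in $L^{n/j}$ because the energy is finite, and in $W^{1,1}_{\loc}$ by \eqref{eq:structure}. It satisfies $|df_j|\leq|\g^j\vII_{\vPhi}|$. Applying \eqref{eq:SobLor} to each $f_j$, we find
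\begin{align*}
\|\vII_{\vPhi}\|_{L^{(n,2)}}\leq C\,\|\g\vII_{\vPhi}\|_{L^{(\frac n2,2)}}\leq\dots\leq C\,\|\g^{\frac n2-1}\vII_{\vPhi}\|_{L^2}\leq C\,\Er_n(\vPhi)^{\frac12}.
\end{align*}

\emph{Step 3: Choice of $\vPhi_k$.} Take $B=\B_k$. The set $Z_t\subset B$ where $d\vol_{g_{\vPhi^t}}>2\,d\vol_{g_{\vPhi}}$ has measure tending to $0$, and
\begin{align*}
|\vII_{\vPhi^t}|\,\mathbf 1_U\leq|\vII_{\vPhi}|\,\mathbf 1_{U\setminus Z_t}+|\vII_{\vPhi}|\,\mathbf 1_{Z_t}+\big||\vII_{\vPhi^t}|-|\vII_{\vPhi}|\big|.
\end{align*}
The last two terms do not depend on $U$ and tend to $0$ in $L^{(n,2)}(B)$. Thus $\vPhi_k\coloneqq\vPhi^{t_k}$ satisfies \eqref{eq:approx} if $t_k$ is small. We can also require $\|g_k-g_{\vPhi}\|_{L^1(\B_k)}\leq2^{-k}$, which gives the convergence a.e., and, for $n\geq4$, $\int_{\B_k}|\g\vII_k|^{n/2}\leq\Er_n(\vPhi)+2^{-k}$. Admissibility follows for $\eps_*$ small and $k$ large.
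\end{proof}

\section{Harmonic maps on large balls}\label{sec:balls}

This section is devoted to the following statement on the immersions of Lemma \ref{lm:approx}.

\begin{proposition}\label{pr:main}
For $k$ large, there is a smooth $g_k$-harmonic map $u_k\colon\B_{k/2}\to\R^n$ whose Gram matrix $G_k\coloneqq\big(\langle du_k^i,du_k^j\rangle_{g_k}\big)_{ij}$ has the following properties. For every $R>0$,
\begin{align}\label{eq:close}
\limsup_{k\to\infty}\ \sup_{\B_R}|G_k-I_n|\leq C\,\Er_n(\vPhi).
\end{align}
For every ball $B\subset\B_{k/2}$ and every $\theta\in(0,\frac1{16}]$,
\begin{align}\label{eq:oscG}
\osc_{\theta B}G_k\leq C\,\|\vII_k\|^2_{L^{(n,2)}(B)}+C_\Lambda\,\theta^{\frac\alpha2}.
\end{align}
\end{proposition}

\subsection{A priori estimates in dimension $n\geq4$}

By the Gauss equation, a smooth immersion satisfies $|\Riem|\leq C|\vII|^2$ and $|\g\Riem|\leq C|\vII|\,|\g\vII|$. If $u$ is harmonic, commuting derivatives gives
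\begin{align}\label{eq:bochner}
\tfrac12\lap|du|^2=|\g^2u|^2+\Ric(\g u,\g u),
\end{align}
as well as $\lap\g u=\Ric(\g u)$ and $\lap\g^2u=\Riem*\g^2u+\g\Riem*du$, where $*$ denotes universal contractions. Kato's inequality $-\lap|S|\leq|\lap S|$ holds weakly for every smooth tensor $S$. Hence there is $c_0=c_0(n)$ such that, with $V\coloneqq c_0|\vII|^2$,
\begin{align}
-\lap|du|&\leq V\,|du|,\label{eq:sub1}\\
-\lap|\g^2u|&\leq V\,|\g^2u|+c_0\,|\vII|\,|\g\vII|\,|du|.\label{eq:sub2}
\end{align}
Both inequalities are handled by the next lemma.

\begin{lemma}\label{lm:comparison}
Consider a $\Lambda$-admissible immersion of $\overline B$. Let $f\geq0$ be Lipschitz and $F\geq0$ be bounded, with $-\lap f\leq Vf+F$ weakly in $B$. Then there is a function $\phi\geq0$ such that
\begin{align*}
f\leq\phi+C_\Lambda\Big(\fint_Bf^2\Big)^{\frac12}\ \text{ on }\tfrac12B,\qquad\|\phi\|_{L^\infty(B)}\leq C\|F\|_{L^{(\frac n2,1)}(B)},\qquad\|\phi\|_{L^{(n,2)}(B)}\leq C\|F\|_{L^{(\frac n3,2)}(B)}.
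\end{align*}
\end{lemma}

\begin{proof}
Let $h$ solve $-\lap h=2V$ in $B$ with $h=1$ on $\dr B$. We have $\|V\|_{L^{(\frac n2,1)}}\leq c_0\eps_0^2$. By the maximum principle and \eqref{eq:potential}, it holds $1\leq h\leq2$ if $\eps_0$ is small. Therefore
\begin{align*}
-\di\big(h^2\g(f/h)\big)=-h\lap f+f\lap h\leq(h-2)Vf+hF\leq2F.
\end{align*}
Let $\phi\in W^{1,2}_0(B)$ solve $-\di(h^2\g\phi)=4F$. It is nonnegative and satisfies the stated bounds by \eqref{eq:potential}. The function $w\coloneqq f/h-\phi/2$ satisfies $\di(h^2\g w)\geq0$ and $w_+\leq f$. Since $f\leq\phi+2w_+$, we conclude by \eqref{eq:moser}.
\end{proof}

\begin{lemma}\label{lm:osc}
Consider a $\Lambda$-admissible immersion of $\overline B$, and let $u$ be harmonic in $B$ with $|du|\leq2$. Then, for every $\theta\in(0,\frac1{16}]$,
\begin{align*}
\osc_{\theta B}|du|^2\leq C\,\|\vII\|^2_{L^{(n,2)}(B)}+C_\Lambda\,\theta^{\frac\alpha2}.
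\end{align*}
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$ and $a\coloneqq\|\vII\|_{L^{(n,2)}(B)}$. Choose $\eta\in C_c^\infty(B;[0,1])$ equal to $1$ on $\frac12B$, with $|d\eta|\leq C_\Lambda/r$. Multiplying \eqref{eq:bochner} by $\eta^2$, integrating by parts and using $\big|d|du|^2\big|\leq4|\g^2u|$, we obtain
\begin{align*}
\int_{\frac12B}|\g^2u|^2\leq C\int_B\big(|\vII|^2+|d\eta|^2\big)\leq C_\Lambda\,r^{n-2}.
\end{align*}
By \eqref{eq:sub2}, Lemma \ref{lm:comparison} applies on $\frac12B$ to $f=|\g^2u|$ and $F=2c_0|\vII|\,|\g\vII|$. Hölder's inequality gives $\|F\|_{L^{(\frac n3,2)}}\leq Ca\,\|\g\vII\|_{L^{n/2}}\leq Ca$. Hence $|\g^2u|\leq\phi+C_\Lambda/r$ on $\frac14B$, with $\|\phi\|_{L^{(n,2)}}\leq Ca$. On the ball $B'\coloneqq\sqrt\theta\,B\subset\frac14B$, we deduce that $\|\g^2u\|_{L^{(n,2)}(B')}\leq Ca+C_\Lambda\sqrt\theta$. Returning to \eqref{eq:bochner}, we find
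\begin{align*}
\big\|\lap|du|^2\big\|_{L^{(\frac n2,1)}(B')}\leq Ca^2+C_\Lambda\,\theta.
\end{align*}
Let $w$ be harmonic in $B'$ with $w=|du|^2$ on $\dr B'$. By \eqref{eq:potential}, it holds $\big||du|^2-w\big|\leq Ca^2+C_\Lambda\theta$ on $B'$. Since $0\leq w\leq4$ and $\theta B=\sqrt\theta\,B'$, the estimate \eqref{eq:holder} gives $\osc_{\theta B}w\leq C_\Lambda\theta^{\alpha/2}$.
\end{proof}

\subsection{The construction in dimension $n\geq4$}

\begin{proof}[Proof of Proposition \ref{pr:main} for $n\geq4$]
\emph{Step 1: Flatness in average.} Let $\omega_k\coloneqq k^2\fint_{\B_k}|\vII_k|^2$. For $R<k$, Hölder's inequality gives
\begin{align*}
\omega_k\leq C_\Lambda\Big(\big(\tfrac Rk\big)^{n-2}\,\|\vII_k\|^2_{L^n(\B_R)}+\|\vII_k\|^2_{L^n(\B_k\setminus\B_R)}\Big).
\end{align*}
By \eqref{eq:approx}, we have $\limsup_k\omega_k\leq C_\Lambda\|\vII_{\vPhi}\|^2_{L^{(n,2)}(\R^n\setminus\B_R)}$. Letting $R\to\infty$ shows that $\omega_k\to0$.

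Let $P_k(x)$ be the orthogonal projection of $\R^d$ onto the tangent plane of $\vPhi_k$ at $x$. Since $|dP_k|\leq C|\vII_k|$, the Poincaré inequality gives $\fint_{\B_k}\fint_{\B_k}|P_k(x)-P_k(y)|^2\leq C_\Lambda\omega_k$. Hence there is $y_k\in\B_k$ with
\begin{align}\label{eq:tilt}
\fint_{\B_k}|P_k-P_k(y_k)|^2\leq C_\Lambda\,\omega_k.
\end{align}

\emph{Step 2: Definition of $u_k$.} Let $(\vec e_1,\dots,\vec e_n)$ be an orthonormal basis of the tangent plane at $y_k$. We define $u_k\in C^\infty(\overline{\B}_k;\R^n)$ by
\begin{align*}
\begin{cases}
\lap_{g_k}u_k^i=0&\text{ in }\B_k,\\
u_k^i=\vPhi_k\cdot\vec e_i&\text{ on }\dr\B_k.
\end{cases}
\end{align*}
Fix a unit vector $\xi\in\R^n$; the estimates below are uniform in $\xi$. Set $\vec e\coloneqq\sum_i\xi_i\vec e_i$, $u\coloneqq\xi\cdot u_k$ and $v\coloneqq\vPhi_k\cdot\vec e$. Then $|du|^2=\xi\cdot G_k\xi$. Since $|dv|=|P_k\vec e\,|$ and $P_k(y_k)\vec e=\vec e$, we have $\big||dv|-1\big|\leq|P_k-P_k(y_k)|$. The difference $u-v$ vanishes on $\dr\B_k$, and $|\lap(u-v)|\leq|\lap\vPhi_k|\leq C|\vII_k|$. Testing with $u-v$ and using the Poincaré inequality, we get $\fint_{\B_k}|du-dv|^2\leq C_\Lambda\omega_k$. Together with \eqref{eq:tilt}, this yields
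\begin{align}\label{eq:mean}
\fint_{\B_k}\big(|du|-1\big)^2\leq C_\Lambda\,\omega_k.
\end{align}

\emph{Step 3: Pointwise estimates.} By \eqref{eq:sub1}, the function $f\coloneqq(|du|-1)_+$ satisfies $-\lap f\leq Vf+V$. Lemma \ref{lm:comparison} and \eqref{eq:mean} give $f\leq C\eps_0^2+C_\Lambda\omega_k^{1/2}$ on $\B_{k/2}$. Thus $|du|\leq2$ on $\B_{k/2}$ if $\eps_0$ is small and $k$ is large. We may now apply Lemma \ref{lm:osc} on any ball $B\subset\B_{k/2}$. Taking the supremum over $\xi$ proves \eqref{eq:oscG}.

Finally, we choose $B=\B_{k/2}$ and bound the average of $\big||du|^2-1\big|\leq3\big||du|-1\big|$ on $\theta B$ by \eqref{eq:mean}. We obtain
\begin{align*}
\sup_{\B_{\theta k/2}}|G_k-I_n|\leq C\,\|\vII_k\|^2_{L^{(n,2)}(\B_k)}+C_\Lambda\,\theta^{\frac\alpha2}+C_\Lambda\,\theta^{-\frac n2}\,\omega_k^{\frac12}.
\end{align*}
For fixed $R$ and $\theta$, the ball $\B_{\theta k/2}$ contains $\B_R$ when $k$ is large. Letting $k\to\infty$ and then $\theta\to0$, we deduce \eqref{eq:close} from \eqref{eq:approx} and \eqref{eq:IILor}.
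\end{proof}

\subsection{The case of surfaces}

For $n=2$, we need the following form of the estimate of Müller--Šverák \cite{MS}.

\begin{lemma}\label{lm:2d}
Consider a smooth immersion of a closed disc $\overline B$ into $\R^d$, with Gauss curvature $K$ and $\int_B|\vII|^2\leq1$. The solution of $\lap\phi_B=K$ in $B$, $\phi_B=0$ on $\dr B$, satisfies $|\phi_B|\leq2\int_B|\vII|^2$.
\end{lemma}

\begin{proof}
Fix $x\in B$ and let $\Gamma>0$ be the Dirichlet Green function with pole $x$. Setting $\kappa(t)\coloneqq\int_{\{\Gamma>t\}}K$, we have $\phi_B(x)=-\int_0^\infty\kappa(t)\,dt$. Since $|K|\leq\frac12|\vII|^2$, it holds $|\kappa|\leq\frac12$.

Let $t>0$ be a regular value of $\Gamma$. By the maximum principle, each component of $\{\Gamma=t\}$ is a closed curve enclosing $x$, inside which $\Gamma>t$. Two such curves would be nested, which is impossible. So $\{\Gamma>t\}$ is a disc bounded by one smooth curve $\gamma$. We parametrize $\gamma$ by arc length on $[0,L]$ and set $\ell\coloneqq\int_\gamma|\vII|$.

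Let $(X,Y)$ be a parallel orthonormal frame along $\gamma$, viewed in $\R^d$. The derivatives $X'=\vII(\gamma',X)$ and $Y'=\vII(\gamma',Y)$ are normal to the surface. In particular $X'\cdot Y=0$ and $|Y(s)-Y(0)|\leq\ell$. By the Gauss--Bonnet formula, the holonomy of $\gamma$ is a rotation of angle $\pm\kappa(t)$. Therefore
\begin{align*}
\tfrac12|\kappa(t)|\leq|\sin\kappa(t)|=\big|\big(X(L)-X(0)\big)\cdot Y(0)\big|=\left|\int_0^LX'(s)\cdot\big(Y(0)-Y(s)\big)\,ds\right|\leq\ell^2.
\end{align*}
The flux $\int_\gamma|d\Gamma|$ equals $1$, so $\ell^2\leq\int_\gamma|\vII|^2/|d\Gamma|$ by the Cauchy--Schwarz inequality. We integrate in $t$ and conclude by Sard's theorem and the coarea formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main} for $n=2$]
Let $\phi\coloneqq\phi_{\B_k}$ be given by Lemma \ref{lm:2d} for $\vPhi_k$. The metric $e^{2\phi}g_k$ is flat and $\B_k$ is simply connected, so there is a local isometry $u_k\colon(\B_k,e^{2\phi}g_k)\to\R^2$. By conformal invariance, $u_k$ is $g_k$-harmonic, and $G_k=e^{2\phi}I_2$. Lemma \ref{lm:2d} and \eqref{eq:approx} give \eqref{eq:close}. On a ball $B\subset\B_{k/2}$, the function $\phi-\phi_B$ is harmonic and bounded by $4$, while $|\phi_B|\leq2\|\vII_k\|^2_{L^2(B)}$. Hence \eqref{eq:oscG} follows from \eqref{eq:holder}.
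\end{proof}

\section{Passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
We take the maps of Proposition \ref{pr:main}, translated so that $u_k(0)=0$. We decrease $\eps_*$ so that the right-hand side of \eqref{eq:close} is at most $\frac14$.

\emph{Step 1: Convergence of the Gram matrices.} Fix $x\in\R^n$ and a ball $B$ centred at $x$. By \eqref{eq:oscG} and \eqref{eq:approx},
\begin{align*}
\limsup_{k\to\infty}\ \osc_{\theta B}G_k\leq C\,\|\vII_{\vPhi}\|^2_{L^{(n,2)}(B)}+C_\Lambda\,\theta^{\frac\alpha2}.
\end{align*}
The right-hand side is arbitrarily small when $B$ and $\theta$ are small. Since each $G_k$ is continuous, the sequence is equicontinuous at $x$. By \eqref{eq:close} and the Arzelà--Ascoli theorem, a subsequence converges locally uniformly to a continuous matrix field $G$ with
\begin{align}\label{eq:G}
|G-I_n|\leq C\,\Er_n(\vPhi)\leq\tfrac14\qquad\text{on }\R^n.
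\end{align}

\emph{Step 2: Convergence of the maps and of their inverses.} We have $G_k=Du_k\,g_k^{-1}\,Du_k^T$. Set $L\coloneqq\sqrt{2\Lambda}$ and fix $R>0$. For $k$ large, \eqref{eq:close} gives $|Du_k|\leq L$ and $|(Du_k)^{-1}|\leq L$ on $\B_{LR}$. We invert $u_k$ by the usual lifting of segments (see \cite{john}). For $y\in\B_R$, the solution of
\begin{align*}
\gamma'=Du_k(\gamma)^{-1}y,\qquad\gamma(0)=0,
\end{align*}
has speed at most $L|y|$, so it exists and stays in $\B_{LR}$ up to time $1$. The smooth map $z_k(y)\coloneqq\gamma(1)$ satisfies $u_k\circ z_k=\Id$ on $\B_R$ and $z_k(0)=0$. In particular it is $L$-Lipschitz. The set of points of $\B_{R/L}$ where $z_k\circ u_k=\Id$ contains $0$ and is relatively closed. It is also open, because $u_k\circ z_k\circ u_k=u_k$ and $u_k$ is locally injective. It is therefore all of $\B_{R/L}$.

Along a further subsequence, $u_k\to u$ and $z_k\to z$ locally uniformly on $\R^n$. The limits are $L$-Lipschitz and satisfy $u\circ z=z\circ u=\Id$. Thus $z$ is a bi-Lipschitz homeomorphism of $\R^n$ with inverse $u$.

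\emph{Step 3: Identification of the limit.} The matrices $a_k\coloneqq\sqrt{\det g_k}\,g_k^{-1}$ are uniformly elliptic and converge boundedly a.e.\ to the corresponding matrix for $g_{\vPhi}$. Since $Du_k\rightharpoonup Du$ in $L^2_{\loc}$, each $u^i$ is weakly $g_{\vPhi}$-harmonic. Let $w_k\coloneqq u_k^i-u^i$ and $0\leq\eta\in C_c^\infty(\R^n)$. Testing the equation of $u_k^i$ with $\eta w_k$, we find
\begin{align*}
\int\eta\,a_kDw_k\cdot Dw_k\,dx=-\int w_k\,a_kDu_k^i\cdot D\eta\,dx-\int\eta\,a_kDu^i\cdot Dw_k\,dx\xrightarrow[k\to\infty]{}0.
\end{align*}
Hence $Du_k\to Du$ strongly in $L^2_{\loc}$, and $G=Du\,g_{\vPhi}^{-1}\,Du^T$ a.e. The chain rule holds a.e.\ because $z$ is bi-Lipschitz, and it gives
\begin{align*}
g_{\vPhi\circ z}=Dz^T\,(g_{\vPhi}\circ z)\,Dz=(G\circ z)^{-1}\qquad\text{a.e.\ on }\R^n.
\end{align*}
The right-hand side is continuous. By \eqref{eq:G}, it differs from $I_n$ by at most $C\,\Er_n(\vPhi)$.
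\end{proof}

\end{document}
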